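\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\avg}{avg}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\head}[1]{\medskip\noindent\textsf{#1}\ }
\newcommand{\done}{\hfill$\blacksquare$}
\begin{document}

\title{The optimal entropic uncertainty relation with quantum memory for generic multiple measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $N$ bases of a $d$-dimensional system $A$, no bound on the total uncertainty of a quantum memory $B$ in terms of $H(A|B)$ can exceed $\frac N2[\log d+H(A|B)]$. Overlap bounds reach this value only for mutually unbiased bases. We prove that in large dimension it is attained exactly by every family that meets three explicit conditions. Polylogarithmically many Haar random bases meet them with high probability. For fewer random bases, down to two, the same relation holds up to a factor $1-O(1/\sqrt{\log d})$, which supplies a lower bound left open by Adamczak, Bednorz, Bednorz and Godlewski. The results hold for all mixed states and all memory dimensions, and they give optimal information exclusion relations.
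\end{abstract}

Incompatible measurements cannot all have predictable outcomes. Deutsch \cite{Deutsch} and Maassen and Uffink \cite{MU} expressed this fact as an entropic uncertainty relation (EUR), and Hall \cite{Hall} turned it into an information exclusion principle (IEP). An observer who holds a quantum memory $B$ entangled with the measured system $A$ can predict more. For two orthonormal bases $\Pi_1,\Pi_2$ with largest squared overlap $c$, Berta \textit{et al.} \cite{Berta} showed that
\begin{equation}\label{berta}
H(\Pi_1|B)+H(\Pi_2|B)\ge-\log c+H(A|B),
\end{equation}
where $H(\cdot|B)$ is the conditional von Neumann entropy. Coles and Piani \cite{CP} improved the constant and proved an IEP with memory.

Two kinds of extension to $N$ measurements are in use. The chain bound of Liu, Mu and Fan \cite{Liu} was sharpened by Zhang, Zhang and Yu \cite{ZZY}, who also optimized the average of two-measurement relations. Their result has the form
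\begin{equation}\label{zzy}
\sum_{i=1}^NH(\Pi_i|B)\ge\max\Big\{(N-1)H(A|B)+b_1,\ \tfrac N2\,[H(A|B)+b_2],\ 0\Big\},
\end{equation}
where $b_1,b_2\le\log d$ are built from overlaps. Later work refined these terms or added Holevo quantities \cite{Xiao,Dolat,Xie,Xu}. For random bases, the Maassen--Uffink and Coles--Piani constants fall short of $\log d$ by about $\log\log d$ \cite{ALPZ}. Any such additive loss makes the bound trivial near maximal entanglement.

One may instead ask for a bound proportional to $\log d+H(A|B)$. Such inequalities are known as complete approximate tensorization, and the general results \cite{GR,LaR} do not identify the best coefficient. For a fixed number of Haar random bases and no memory, Adamczak \textit{et al.} \cite{ABBG} recently showed that it is $N-1-o(1)$. With memory they treated pure inputs and noted an obstruction from maximal entanglement, leaving the matching lower bound for mixed inputs open. Here we show that the coefficient with memory is $\frac N2(1-o(1))$, and that it equals $\frac N2$ once $N$ is polylogarithmic in $d$.

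\bigskip\noindent\textbf{Results}

\head{Optimal entropic uncertainty relation for multiple measurements.}
Alice measures $A=\mathbb C^d$ in one of $N\ge2$ orthonormal bases $\Pi_1,\dots,\Pi_N$, and Bob holds a memory $B$ of any finite dimension. Logarithms are natural, $\ell=\log d$, and $\avg_i=\frac1N\sum_i$. The relation we aim at is
\begin{equation}\label{main}
\sum_{i=1}^NH(\Pi_i|B)\ \ge\ \frac N2\,\big[\log d+H(A|B)\big].
\end{equation}
No family of bases satisfies a better bound at any value of $H(A|B)$. Indeed, let $A$ be maximally entangled with $B$ with probability $p$, and maximally mixed and uncorrelated otherwise, with the alternative recorded in $B$. Then $H(A|B)=(1-2p)\ell$, and both sides of Eq.~(\ref{main}) equal $N(1-p)\ell$.

Define the dephasing and depolarizing maps on $A$ by
\[
E_iZ=\sum_{x\in\Pi_i}\pr xZ\pr x,\qquad EZ=\frac{I_A}d\otimes\Tr_AZ .
\]
With norms of maps taken in the Hilbert--Schmidt metric, put
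\[
M=d\max_{i\ne j}\max_{x\in\Pi_i,\,y\in\Pi_j}|\ev{x|y}|^2,\qquad \mu=\|\avg_iE_i-E\|.
\]
A third parameter measures correlations among triples of bases. Given $j\ne k$ and a unit vector $x$, let $\Gamma_x$ be the $d\times d$ matrix with entries $\ev{x|y}\ev{y|z}\ev{z|x}$, where $y\in\Pi_j$ and $z\in\Pi_k$. With $d\psi$ the uniform probability measure on unit vectors and $\|\cdot\|$ the operator norm, put
\[
\tau=\frac{d^{3/2}}N\max_{j\ne k}\Big\|\sum_{i\ne j,k}\Big(\sum_{x\in\Pi_i}\Gamma_x\otimes\overline{\Gamma_x}-d\int\Gamma_\psi\otimes\overline{\Gamma_\psi}\,d\psi\Big)\Big\|.
\]
All three numbers depend only on the bases.

\medskip\noindent\textbf{Theorem 1.} \textit{There is an absolute constant $d_0$ such that, if $d\ge d_0$ and}
\begin{equation}\label{hyp}
M\le\ell^2,\qquad\mu\le\ell^{-300},\qquad\tau\le\ell^{-300},
\end{equation}
\textit{then Eq.~(\ref{main}) holds for every state $\rho_{AB}$.}

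\medskip
For these families Eq.~(\ref{main}) dominates Eq.~(\ref{zzy}) on every state. It exceeds the first entry by at least $(\frac N2-1)[\log d-H(A|B)]$ and the second by $\frac N2(\log d-b_2)$. Using Eq.~(\ref{main}) also with a trivial memory, and subtracting $\sum_iI(\Pi_i{:}B)$, gives
\[
\sum_iH(\Pi_i|B)\ge\frac N2[\log d+H(A|B)]+\max\Big\{0,\ \frac N2I(A{:}B)-\sum_iI(\Pi_i{:}B)\Big\}.
\]
This is the relation of Xie \textit{et al.} \cite{Xie} with every overlap replaced by its ideal value $1/d$.

Since $\mu\ge1/N$, Theorem 1 needs many bases. The next bound is valid for every family in every dimension. Let
\[
\gamma=\max_{i\ne j}\|E_iE_j-E\|,\qquad M_\kappa=\max_{i\neq j}\max_{y\in\Pi_j}\Big(\frac1d\sum_{x\in\Pi_i}\big(d|\ev{x|y}|^2\big)^{1/\kappa}\Big)^{\kappa}.
\]

\noindent\textbf{Theorem 2.} \textit{For all $0<\kappa\le\frac12$, all $\lambda>0$ and all states $\rho_{AB}$,}
\begin{equation}\label{pair}
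\sum_{i=1}^NH(\Pi_i|B)\ge\frac N2(1-\epsilon)\big[\log d+H(A|B)\big],\qquad
\epsilon=\kappa+\frac1\lambda+8\lambda e^{\lambda M_\kappa}\gamma^2M^{1/\kappa}.
\end{equation}

\head{Information exclusion relation for multiple measurements.}
Because $I(\Pi_i{:}B)\le\log d-H(\Pi_i|B)$, Eq.~(\ref{main}) implies the IEP
\begin{equation}\label{iep}
\sum_{i=1}^NI(\Pi_i{:}B)\le\frac N2\,[\log d-H(A|B)].
\end{equation}
The states described after Eq.~(\ref{main}) give equality at every value of $H(A|B)$. When $\rho_A$ is maximally mixed, Eq.~(\ref{iep}) says that a measurement keeps on average at most half of $I(A{:}B)$. For an arbitrary family, Theorem 2 gives Eq.~(\ref{iep}) with $\frac N2\epsilon[\log d+H(A|B)]$ added on the right.

\head{Applications to random bases.}
The hypotheses above describe typical measurements.

\medskip\noindent\textbf{Theorem 3.} \textit{There are absolute constants $d_1,C_0$ with the following property. Let $d\ge d_1$ and $2\le N\le d$, and draw the bases independently from the Haar measure. With probability at least $1-1/d$, all states $\rho_{AB}$ with all memories $B$ satisfy}
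\begin{equation}\label{haar}
\sum_{i=1}^NH(\Pi_i|B)\ge\frac N2\Big(1-\frac{C_0}{\sqrt{\log d}}\Big)\big[\log d+H(A|B)\big].
\end{equation}
\textit{If $N\ge(\log d)^{606}$, then on the same event Eqs.~(\ref{main}) and (\ref{iep}) hold exactly.}

\medskip
Eq.~(\ref{haar}) gives the mixed-input lower bound left open in Ref.~\cite{ABBG}. The exact statement cannot follow by averaging two-basis relations. If Eq.~(\ref{main}) holds for $N=2$, then testing it on the vectors of $\Pi_1$ shows that the two bases are unbiased. So the random family satisfies Eq.~(\ref{main}) although, almost surely, every pair in it violates its own version.

\bigskip\noindent\textbf{Discussions}

For typical families of polylogarithmically many bases, we have found the least total uncertainty at every value of $H(A|B)$. It coincides with the value for mutually unbiased bases. Polylogarithmically many random bases were already known to give strong relations without memory \cite{HLSW}. An exact relation with memory was known for the collision entropy and 2-designs \cite{BCW}, which need at least $d+1$ bases.

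Theorems 1 and 3 are statements about large dimension. Their exponents have not been optimized, and they say nothing about the qubit and qutrit examples of Ref.~\cite{ZZY}. We have not determined whether a fixed number $N\ge3$ of random bases already gives Eq.~(\ref{main}), nor the true order of the correction in Eq.~(\ref{haar}).

\bigskip\noindent\textbf{Methods}

We first fix notation, quote the published results that we use, and prove three lemmas. The symbol $\lesssim$ hides absolute constants, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $Z^\circ=Z-EZ$. We call $Z$ \emph{centered} if $EZ=0$. The projection onto the strictly positive part of $X-Y$ is $\{X>Y\}$.

Purify $\rho_{AB}$ by a unit vector $\xi\in A\otimes B\otimes C$, where $C$ is held by Charlie, and restrict $B$ and $C$ to the supports of their marginals. Write $\ev Z_\eta=\ev{\eta,Z\eta}$ and $\ev Z=\ev Z_\xi$. Purity gives
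\begin{equation}\label{dual}
\begin{gathered}
D(\rho_{AC}\|E\rho_{AC})=\ell+H(A|B),\qquad D(\rho_{AC}\|E_i\rho_{AC})=H(\Pi_i|B),\\
D(E_i\rho_{AB}\|E\rho_{AB})=\ell-H(\Pi_i|B),\qquad D(E_i\rho_{AC}\|E\rho_{AC})=\ell+H(A|B)-H(\Pi_i|B).
\end{gathered}
\end{equation}

For $\sigma>0$, let $\mathcal L_\sigma$ be the derivative of the logarithm at $\sigma$. The quadratic form $\Tr X\mathcal L_\sigma(X)$ is dual to
\[
\|Z\|_\sigma^2=\int_0^1\Tr\sigma^aZ^*\sigma^{1-a}Z\,da,
\]
and $\|Z\|^2_\sigma\le\Tr\sigma Z^2$ for Hermitian $Z$. For states $\rho,\sigma$ and Hermitian $X$, Frenkel's formulas \cite{Frenkel} read, after a change of variables,
\begin{align}
D(\rho\|\sigma)&=\int_{\mathbb R}\big[\Tr(\rho-e^t\sigma)_+-(1-e^t)_+\big]dt,\label{fr1}\\
\tfrac12\Tr X\mathcal L_\sigma(X)&=\int_0^\infty\big[\Tr(X-s\sigma)_++\Tr(-X-s\sigma)_+\big]ds.\label{fr2}
\end{align}
The first also holds for singular $\sigma$. The operator layer cake theorem of Cheng and Liu \cite{CL} states that $\mathcal L_\sigma(\rho)=\int e^tT(t)\,dt$, where $T(t)=\{\rho>e^t\sigma\}$. When $\sigma=E\rho$, applying $E$ yields
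\begin{equation}\label{cake}
\int_{\mathbb R}e^t\,ET(t)\,dt=I.
\end{equation}
Since $T(t)$ maximizes $\Tr(\rho-e^t\sigma)T$ over $0\le T\le I$, both $\Tr\rho T(t)$ and $\Tr\sigma T(t)$ are nonincreasing in $t$.

An \emph{averaged test} is an operator $P=\avg_iT_i$ on $A$ and a memory, with $0\le T_i=E_iT_i\le I$. Any positive $T=E_jT$ satisfies
\begin{equation}\label{elem}
T\le d\,ET,\qquad E_iT\le M\,ET\quad(i\ne j).
\end{equation}
Let $\sigma=I_A\otimes\omega$ with $\omega\ge0$. Each of $\Tr\sigma Z^*Z$, $\Tr\sigma ZZ^*$ and $\|Z\|_\sigma^2$ is a weighted sum of squared Hilbert--Schmidt norms of the blocks of $Z$ in an eigenbasis of $\omega$. Norm bounds for maps on $A$ therefore hold in all three seminorms. The orthogonal projections $E_i-E$ have a sum of norm $N\mu$. Hence, in these seminorms, $Z_i=E_iZ_i$ implies
\begin{equation}\label{gram}
\|\avg_iZ_i^\circ\|^2\le\mu\avg_i\|Z_i\|^2 .
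\end{equation}
In particular, an averaged test satisfies $E(P^{\circ2})\le\mu EP$ and $E(P^{\circ2})\le\mu E(I-P)$.

\medskip\noindent\textbf{Lemma 1.} \textit{Let $\sigma>0$, $T(t)=\{\rho>e^t\sigma\}$ and $0\le J(t)\le I$. Let $0\le a(t)\le Ke^t$ have compact support. Then $Z=\int a\,(T-J)\,dt$ satisfies}
\[
\|Z\|_\sigma^2\le2K\int a(t)\Tr(\rho-e^t\sigma)(T(t)-J(t))\,dt .
\]
\textsf{Proof.} We use the standard self-bounding property of smooth nonnegative functions. The function
\[
F(X)=\int a(t)\big[\Tr(X-e^t\sigma)_+-\Tr(X-e^t\sigma)J(t)\big]dt
\]
is nonnegative and convex on Hermitian matrices, and $Z$ is a subgradient at $\rho$. By Eq.~(\ref{fr2}) with $s=|e^t-1|$, the function $\frac K2\Tr(X-\sigma)\mathcal L_\sigma(X-\sigma)-F(X)$ is convex too. Thus $F$ is differentiable, and
\[
0\le F(\rho+X)\le F(\rho)+\Tr XZ+\tfrac K2\Tr X\mathcal L_\sigma(X).
\]
Minimizing over $X$ gives $\|Z\|_\sigma^2\le2KF(\rho)$.\done

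\medskip\noindent\textbf{Lemma 2.} \textit{Let $P$ be an averaged test, $P_{-i}=P-T_i/N$, $p\ge2/N$ and $S=\{P>p\}$. If $Y$ commutes with $T_i$, then $\|YS\|\le\frac2p\|YP_{-i}\|$ in both the operator and the Hilbert--Schmidt norm.}

\noindent\textsf{Proof.} Write $YS=YP_{-i}P^{-1}S+N^{-1}T_i(YS)P^{-1}S$ and use $\|P^{-1}S\|\le1/p$.\done

\medskip
The third lemma says that Bob and Charlie cannot both pass very selective tests. Norms of such products also control monogamy games \cite{TFKW}. The treatment of triples adapts the Cauchy--Schwarz step used to refute random 3-XOR formulas \cite{BM}.

\medskip\noindent\textbf{Lemma 3.} \textit{Assume Eq.~(\ref{hyp}) with $d$ large. Let $P=\avg T_i$ on $AB$ and $Q=\avg T_i'$ on $AC$ be averaged tests with $ET_i\le\alpha$ and $ET_i'\le\beta$ for all $i$. If $\alpha,\beta\le3\ell^{-5}$ and $d\alpha\beta\le21\ell^{15}$, then $\|PQ\|\lesssim\ell^{-3/2}$.}

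\noindent\textsf{Proof.} By symmetry we may take $\alpha\ge\beta$, and then enlarge $\alpha$ if necessary so that $\alpha\ge d^{-1/2}$. Put $p=6\ell^{-5}$. Compress all $T_i$ to an $m$-dimensional subspace of $B$, which preserves the hypotheses. Let $n$ be the number of eigenvalues of the compressed $P$ above $p$. We claim that
\begin{equation}\label{count}
n\le n_Bm\quad\text{with}\quad n_B\lesssim\ell^{-73}p^{-3}d\alpha^2 .
\end{equation}
If $\alpha\ge\ell^{-150}$, this follows from $EP\le p/2$, which gives $n\le4p^{-2}\|P^\circ\|_2^2\le4p^{-2}\mu\alpha dm$. Otherwise we use Lemma 2 with $Y=T_i^{1/2}$:
\begin{equation}\label{cubic}
pn\le\avg_i\Tr T_iS\le4p^{-2}\avg_i\Tr T_iP_{-i}^2 .
\end{equation}
By Eq.~(\ref{elem}), $\Tr T_iT_j\le Md\alpha^2m$ for $i\ne j$. So the terms $\Tr T_iT_j^2$ contribute at most $Md\alpha^2m/N$ to the last average.

Now fix $j\ne k$, and write $T_j=\sum_y\pr y\otimes X_y$ and $T_k=\sum_z\pr z\otimes Y_z$. Then
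\[
\|\ev{x|T_jT_k|x}\|_2^2=\sum_{y,y',z,z'}(\Gamma_x\otimes\overline{\Gamma_x})_{yy',zz'}\Tr(X_{y'}X_yY_zY_{z'}).
\]
Both $\sum\|X_{y'}X_y\|_2^2$ and $\sum\|Y_zY_{z'}\|_2^2$ are at most $(d\alpha)^2m$. The definition of $\tau$ and the second-moment formula for a uniform vector give
\[
\frac1N\sum_{i\ne j,k}\|E_i(T_jT_k)\|_2^2\le\frac{\|T_jT_k\|_2^2+\|\Tr_AT_jT_k\|_2^2}{d+1}+\tau\sqrt d\,\alpha^2m.
\]
Here $\|T_jT_k\|_2^2\le Md\alpha^2m$. Also $\Tr_AT_jT_k=\sum_yX_yG_y$ with $0\le G_y=\ev{y|T_k|y}\le M\alpha$, so
\[
\|\Tr_AT_jT_k\|_2^2\le\Big\|\sum_yX_y\Big\|\sum_y\Tr G_yX_yG_y\le M^2d^2\alpha^4m.
\]
Since $\|T_i\|_2^2\le\alpha dm$, the Cauchy--Schwarz inequality yields
\[
\frac1N\Big|\sum_{i\ne j,k}\Tr T_iT_jT_k\Big|\le d\alpha^2m\Big(\frac M{d\alpha}+M^2\alpha+\frac\tau{\alpha\sqrt d}\Big)^{1/2}\lesssim\ell^{-73}d\alpha^2m .
\]
This proves Eq.~(\ref{count}). For $Q$, Eq.~(\ref{cubic}) and $Q_{-i}^2\le Q_{-i}$ give the corresponding count with $n_C=4p^{-3}Md\beta^2$. Thus $n_Bn_C\lesssim p^2$.

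Take unit vectors $\eta,\eta'$, and order the eigenvalues of the $B$-marginal of $\eta'$ decreasingly. For $r\ge0$, let $K_r$ project onto the eigenvectors with index in $[2^r,2^{r+1})$, and let $2^{-r}a_r^2$ be the largest eigenvalue in this block. Then $\sum a_r^2\le2$. Define $K'_s$ and $b_s$ in the same way from the $C$-marginal of $\eta$. By the Schmidt decomposition, any $Z$ on $AB$ satisfies
\[
\|ZK'_s\eta\|\le b_s\min\{\|Z\|,\,2^{-s/2}\|Z\|_2\}.
\]
Multiplying $K_rP$ on the left by $\{K_rPK_r>p\}$ and by its complement splits it into two parts. The first has squared Hilbert--Schmidt norm at most $n_B2^r$, and the second has operator norm at most $\sqrt p$. Hence
\[
\|K_rPK'_s\eta\|\le b_s\min\big\{1,\ \sqrt p+\sqrt{n_B2^{r-s}},\ \sqrt{d\,2^{r-s}}\big\},
\]
and symmetrically for $\|K'_sQK_r\eta'\|$. One of $n_B2^{r-s}$ and $n_C2^{s-r}$ is $\lesssim p$, so
\[
|\ev{P\eta,Q\eta'}|\le\sum_{r,s}\|K_rPK'_s\eta\|\,\|K'_sQK_r\eta'\|\lesssim\sum_{r,s}a_rb_s\min\{\sqrt p,\sqrt d\,2^{-|r-s|/2}\}\lesssim\ell\sqrt p .
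\]
This is the assertion.\done

\head{Proof of Theorem 1.}
We split $\xi$ into a part known to Bob, a part known to Charlie, and a remainder. We then define a defect $W\ge0$ and show that Eq.~(\ref{main}) holds with a surplus of order $W$, while all errors are $o(W)$. Here $o(W)$ means at most $\varepsilon_dW$ in absolute value, where $\varepsilon_d\to0$ depends only on $d$.

\textit{Step 1: the defect.} Put
\[
T_i(t)=\{E_i\rho_{AB}>e^tE\rho_{AB}\},\qquad T'_i(t)=\{E_i\rho_{AC}>e^tE\rho_{AC}\},
\]
and let $P_t$ and $Q_t$ be their averages over $i$. They vanish for $t\ge\ell$. By Eqs.~(\ref{dual}) and (\ref{fr1}), Eq.~(\ref{main}) is equivalent to
\begin{equation}\label{goal}
\mathcal D:=\int_{-\infty}^\ell\big[\ev{P_t-e^tEP_t}+\ev{Q_t-e^tEQ_t}-2(1-e^t)_+\big]dt\le\ell .
\end{equation}
Set $L=5\log\ell$, $w(t)=1-e^{t-\ell}$ and
\[
m_0=\int_{-\infty}^L[w-(1-e^t)_+]\,dt,\qquad m_1=\int_L^{\ell-4L}w\,dt,\qquad m_2=\int_{\ell-4L}^\ell w\,dt .
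\]
Then $m_0+m_1+m_2=\ell$, $m_0\le L+1$ and $m_2\ge4L-1$. Define
\[
R=\frac1{m_2}\int_{\ell-4L}^\ell wP_t\,dt,\qquad S=\{R>\tfrac18\},
\]
and define $R',S'$ in the same way from $Q_t$. Put
\[
\xi_1=S\xi,\quad\xi_2=S'\xi,\quad\zeta=\xi-\xi_1-\xi_2,\quad u=\xi_1+\zeta,\quad v=\xi_2+\zeta .
\]
For Charlie's tests consider the nonnegative functions
\[
f=\ev{dEQ_t-Q_t}_v,\quad g=\ev{I-Q_t}_v,\quad n=\ev{I-Q_t},\quad q=\big|\ev{EQ_t-1_{t<0}I}_{\xi_1}\big|,
\]
and let
\[
W_C=\int_{-\infty}^\ell\big[e^{t-\ell}f+e^t\min(1,|t|)\,q\big]dt+\int_{-\infty}^L\min(1,e^t)\,g\,dt+\int_{-\infty}^{-2}n\,dt .
\]
This is finite because $n(t)\le e^t$. Exchanging $B\leftrightarrow C$, $\xi_1\leftrightarrow\xi_2$ and $u\leftrightarrow v$ defines $f_B,g_B,n_B,q_B$ and $W_B$. Every estimate below has such a mirror image. The defect is
\[
W=W_B+W_C+\ev{I-R}_{\xi_1}+\ev{I-R'}_{\xi_2}+\|\zeta\|^2 .
\]
For $Z$ on $AC$ put $\phi(Z)=\ev{Z^\circ}-\ev{Z^\circ}_v$. Since $EZ$ commutes with $S$ and $v=(I-S)\xi$,
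\begin{equation}\label{split}
\ev Z=\ev Z_v+\ev{EZ}_{\xi_1}+\phi(Z).
\end{equation}
Consequently
\begin{equation}\label{layer}
\ev{Q_t-e^tEQ_t}-(1-e^t)_+=w\ev{Q_t}_v-(1-e^t)_+\|v\|^2-e^{t-\ell}f-|e^t-1|q+\phi(Q_t).
\end{equation}

\textit{Step 2: Charlie's operators on $\xi_1$.} Write $R=\avg R_i$, where $R_i$ is the corresponding integral of $T_i(t)$. Eq.~(\ref{cake}) gives $ER_i\le\ell^{20}/d$, and the definition of $W$ gives $\ev{ER}_{\xi_2}\le\ell^{20}W/d$. Lemma 2 with $Y=\pr x$, together with Eq.~(\ref{elem}), gives $E_iS\lesssim\ell^{22}/d$. For any averaged test $P$ on $AB$, operator convexity then shows that
\begin{equation}\label{PSP}
E(PSP)\le\avg_iE\big(T_i(E_iS)T_i\big)\lesssim\ell^{22}d^{-1}EP .
\end{equation}
As $S\le64RSR$, we obtain $d^2ES\lesssim\ell^{42}$, and $d^2\ev{ES}_\eta\lesssim\ell^{42}W$ for $\eta\in\{\xi_2,\zeta,v\}$.

For $X$ on $AB$ and $Z$ on $AC$ we have
\begin{equation}\label{bil}
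|\ev{\eta,ZX^*\eta'}|^2\le d^2\,\ev{E(X^*X)}_\eta\,\ev{E(Z^*Z)}_{\eta'} .
\end{equation}
To see this, take a basis $\{|a\rangle\}$ of $A$ and set $X_a=X|a\rangle:B\to AB$ and $Z_a=Z|a\rangle:C\to AC$. The inner product equals $\sum_a\ev{X_a\eta,Z_a\eta'}$ in $AB\otimes AC$, and Cauchy--Schwarz applies. This is closely related to operator weak monotonicity \cite{LKH}.

Write $[Z]^2=\ev{E(Z^*Z)}_{\xi_1}$. Taking $X=S$ and $\eta'=\xi_1$ gives
\begin{equation}\label{act}
\|Z\xi_1\|\lesssim\ell^{21}[Z],\qquad|\ev{v,Z\xi_1}|\lesssim\ell^{21}\sqrt W\,[Z].
\end{equation}
The choices $Z=S'$, $\eta=\xi_2$ in Eq.~(\ref{bil}) and $Z=R'^{1/2}$ in Eq.~(\ref{act}) give
\begin{equation}\label{tiny}
|\ev{\xi_1,\xi_2}|+\ev{R'}_{\xi_1}\lesssim\ell^{62}W/d .
\end{equation}
Expanding $\|\zeta\|^2$, we get
\begin{equation}\label{norms}
\|\xi_1\|^2+\|\xi_2\|^2=1-\|\zeta\|^2+O(\ell^{62}W/d).
\end{equation}

Next let $T=\sum_{x\in\Pi_i}\pr x\otimes T_x$ on $AB$, with $0\le T\le I$. Then
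\[
\sum_x(T_x-\pr x)^2\le\mathfrak m(T):=(I-T)+(dET-T)\le d .
\]
If $Z$ acts on $AC$ and $E_iZ=0$, then $TZ=\sum_x\pr xZ\,(T_x-\pr x)$. Therefore
\begin{equation}\label{rig}
|\ev{\eta,Z\xi_1}|\le\|(I-T)\eta\|\,\|Z\xi_1\|+\ev{E_i(ZZ^*)}_\eta^{1/2}\ev{\mathfrak m(T)}_{\xi_1}^{1/2}.
\end{equation}
Every centered $Z$ is an average of operators to which this applies:
\begin{equation}\label{dec}
Z=\avg_iZ^{(i)},\qquad Z^{(i)}=(1-E_i)(1-\avg_jE_j)^{-1}Z .
\end{equation}
The map $Z\mapsto Z^{(i)}$ acts on $A$, commutes with taking adjoints, and has norm at most $2$.

Apply Eq.~(\ref{rig}) to $Z^{(i)}$ with $\eta=\xi_1$ and $T=R_i$, and average over $i$. Eq.~(\ref{act}), used for the square root of $E_i(YY^*)$, gives $\ev{E_i(YY^*)}_{\xi_1}\lesssim\ell^{42}[Y^*]^2$ for any $Y$ on $AC$. From $\xi_1=u-\zeta$ and the definition of $W$ we have $\ev{\mathfrak m(R)}_{\xi_1}\lesssim\ell^{20}W$. For centered Hermitian $Z$ we have $\phi(Z)=\ev Z_{\xi_1}+2\,\mathrm{Re}\ev{v,Z\xi_1}$, and so
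\begin{equation}\label{basic}
|\ev Z_{\xi_1}|+|\phi(Z)|\lesssim\ell^{31}\sqrt W\,[Z].
\end{equation}
By Eq.~(\ref{gram}), $[Q_t^\circ]^2\le\mu q(t)$. Put $\delta=d^{-2}$. Cauchy--Schwarz in $t$ now gives
\begin{equation}\label{err1}
\int_{|t|\ge\delta,\ t\le\ell}\min(1,e^t)\,|\phi(Q_t)|\,dt\lesssim\ell^{31}\sqrt\mu\,W\Big(\int_{|t|\ge\delta}\frac{e^{-|t|}\,dt}{\min(1,|t|)}\Big)^{1/2}=o(W).
\end{equation}

\textit{Step 3: the range $|t|<\delta$.} The last integral diverges at $t=0$, so this range needs a different norm. With $\sigma=E\rho_{AC}$, we claim that every centered Hermitian $Z$ on $AC$ satisfies
\begin{equation}\label{bkm}
|\phi(Z)|\lesssim\ell^{32}\sqrt W\,\|Z\|_\sigma .
\end{equation}
Write $Z$ in blocks $Z_{ab}$ in an eigenbasis of $\rho_C$, with eigenvalues $\lambda_a$. For $k=20\ell,40\ell,80\ell,\dots$, let $Z_k$ keep the blocks with $k\le\log(\lambda_b/\lambda_a)<2k$. Then $Z=Z_0+\sum_k(Z_k+Z_k^*)$, where $Z_0$ keeps the blocks with $|\log(\lambda_b/\lambda_a)|<20\ell$. The pieces are centered and mutually orthogonal.

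The weight of a block in $\|\cdot\|_\sigma^2$ is the logarithmic mean of $\lambda_a/d$ and $\lambda_b/d$. It is at least the larger of the two divided by $1+|\log(\lambda_b/\lambda_a)|$. Since $[Y]^2\le\Tr\sigma Y^*Y$ for every $Y$,
\[
[Z_0]^2\lesssim\ell\|Z_0\|_\sigma^2,\qquad[Z_k]^2\lesssim k\|Z_k\|_\sigma^2,\qquad[Z_k^*]^2\le\Tr\sigma Z_kZ_k^*\lesssim ke^{-k}\|Z_k\|_\sigma^2 .
\]
Eq.~(\ref{basic}) handles $Z_0$. For the other pieces,
\[
\phi(Z_k)=\ev{\xi,Z_k\xi_1}+\ev{\xi_1,Z_kv}.
\]
By Eq.~(\ref{act}), the second term is $\lesssim\ell^{21}\sqrt{ke^{-k}W}\,\|Z_k\|_\sigma$ in absolute value.

For the first term use Eqs.~(\ref{rig}) and (\ref{dec}) with $\eta=\xi$ and $T=T_i(t)$, and average over $i$ and over $t\in[-k/2,-k/4]$. Let $\nu_k$ be the integral of $n_B$ over this interval, so that $\sum_k\nu_k\le W$. The mean of $\|(I-T)\xi\|^2$ is $4\nu_k/k$. We also have
\[
\ev{\mathfrak m(P_t)}_{\xi_1}\le2(f_B+g_B)+2d\|\zeta\|^2,
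\]
whose mean is $\lesssim de^{k/2}W$. Finally $\ev{E_i(YY^*)}\le d\Tr\sigma YY^*$. Together these give
\[
|\ev{\xi,Z_k\xi_1}|\lesssim\big(\ell^{21}\sqrt{\nu_k}+d\sqrt k\,e^{-k/4}\sqrt W\big)\|Z_k\|_\sigma .
\]
Summing over $k$ by Cauchy--Schwarz proves Eq.~(\ref{bkm}).

Now set
\[
J_i(t)=\int_1^2T'_i(s\,\mathrm{sgn}\,t)\,ds,\qquad Y_i=\int_{-\delta}^\delta(T'_i(t)-J_i(t))\,dt,\qquad Y=\avg_iY_i .
\]
By monotonicity, $(e^t-1)\Tr\sigma(T'_i(t)-J_i(t))\ge0$ for $|t|<\delta$. So Lemma 1 with $K=2$ gives $\|Y_i\|_\sigma^2\le4\ev{Y_i^\circ}$. Every averaged test $Q$ satisfies
\[
1-\tfrac1d-\mathfrak m(Q)\le Q^\circ\le1-\tfrac1d .
\]
Hence $\ev{Y^\circ}_v\le\delta\int_{1\le|s|\le2}(f+g)\,ds\le W$. By Eq.~(\ref{gram}), $\|Y^\circ\|_\sigma^2\le4\mu(\phi(Y)+W)$. Inserting this in Eq.~(\ref{bkm}) gives
\[
\phi(Y)^2\lesssim\ell^{64}\mu\,W(|\phi(Y)|+W),
\]
so $\phi(Y)=o(W)$. With Eq.~(\ref{err1}) we conclude that
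\begin{equation}\label{err2}
\int_{-\delta}^\delta\phi(Q_t)\,dt=\phi(Y)+\delta\int_{1\le|s|\le2}\phi(Q_s)\,ds=o(W).
\end{equation}

\textit{Step 4: the middle range.} We show that
\begin{equation}\label{mid}
\int_L^{\ell-4L}w\,\ev{P_t+Q_t}\,dt\le m_1+o(W).
\end{equation}
Let $t\mapsto t^*$ be the decreasing bijection of $[L,\ell-4L]$ that preserves $w\,dt$. Then $t+t^*\ge\ell-3L-1$. Fix $t$ and put
\[
P=\int_{t-1}^tP_s\,ds,\qquad Q=\int_{t^*-1}^{t^*}Q_s\,ds,\qquad\alpha=e^{1-t},\qquad\beta=e^{1-t^*}.
\]
By Eq.~(\ref{cake}), Lemma 3 applies. Moreover $\ev{EQ}_{\xi_1}\le\beta W$ and $\ev{EP}_{\xi_2}\le\alpha W$. Monotonicity and the identity
\[
I-P-Q=(I-P-Q)^2+P(I-P)+Q(I-Q)-PQ-QP
\]
give $\ev{P_t+Q_{t^*}}\le1+2|\ev{P\xi,Q\xi}|$. Expand
\begin{align*}
\ev{P\xi,Q\xi}={}&\ev{P\zeta,Q\zeta}+\big(\ev{Pv,Q\xi_1}+\ev{P\xi_2,Q\zeta}\big)\\
&+\big(\ev{P\xi_1,Qv}+\ev{P\zeta,Q\xi_2}\big)+\big(\ev{P\xi_1,Q\xi_1}+\ev{P\xi_2,Q\xi_2}\big).
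\end{align*}
The first term is $O(\ell^{-3/2}W)$ by Lemma 3. We show that each bracket is $O(\ell^{-5/2}W)$.

For the first bracket, write $Q=EQ+Q^\circ$ and note that $[Q^\circ]^2\le\mu\beta W$. Eq.~(\ref{act}) gives $\|Q\xi_1\|\lesssim\sqrt{\beta W}$. Likewise $\|P\xi_2\|\lesssim\sqrt{\alpha W}$, and therefore $\|Pv\|\lesssim\sqrt W$. These bounds suffice.

For the second bracket, let $\eta\in\{v,\zeta\}$, so that $\ev{EP}_\eta\lesssim\alpha W$. Eq.~(\ref{bil}) with $X^*=PS$ and Eq.~(\ref{PSP}) give
\[
|\ev{\eta,Q^\circ P\xi_1}|\lesssim(\ell^{22}d\alpha\beta\mu)^{1/2}W\lesssim\ell^{-100}W .
\]
Since $EQ$ commutes with $P$, we also have $|\ev{\eta,(EQ)P\xi_1}|\le\|P\eta\|\sqrt{\beta W}$. These estimates and their mirror images bound both terms.

For the third bracket, write $\ev{P\xi_1,Q\xi_1}=\ev Q_{\xi_1}-\ev{(I-P)\xi_1,Q\xi_1}$. Eq.~(\ref{basic}) gives $\ev Q_{\xi_1}\lesssim\sqrt\beta\,W$. The mirror images of Eqs.~(\ref{split}) and (\ref{basic}), then monotonicity, and then Eq.~(\ref{norms}) give
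\[
\ev P_u\ge\ev P-O(W)\ge\ev R-O(W)\ge\|\xi_1\|^2-O(W)=\|u\|^2-O(W).
\]
So $\|(I-P)\xi_1\|^2\le2\ev{I-P}_u+2\|\zeta\|^2\lesssim W$, which bounds this bracket.

Thus $\ev{P_t+Q_{t^*}}\le1+O(\ell^{-3/2}W)$. Integrating over an interval of length at most $\ell$ proves Eq.~(\ref{mid}).

\textit{Step 5: summation.} For $t\le L$, the right side of Eq.~(\ref{layer}) equals
\[
[w-(1-e^t)_+]\,\|v\|^2-\big[wg+e^{t-\ell}f+|e^t-1|q-\phi(Q_t)\big].
\]
For $t<-2$, Eq.~(\ref{split}) gives $n=g+q-\phi(Q_t)$. Writing $n=(1-2e^t)n+2e^tn$ shows that the last bracket is then at least
\[
\tfrac12n+e^t(g+q)+e^{t-\ell}f-2e^t\phi(Q_t).
\]
For $t\ge L$, Eq.~(\ref{split}) bounds the right side of Eq.~(\ref{layer}) by
\[
w\ev{Q_t}-e^{t-\ell}f-(e^t-1)q+|\phi(Q_t)|.
\]
Note that $w\ge\frac12$ for $t\le L$ and that $|e^t-1|\ge\frac12e^t\min(1,|t|)$. Integrate, add the mirror image, and use Eqs.~(\ref{err1}), (\ref{err2}) and (\ref{mid}):
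\[
\mathcal D\le m_0(\|u\|^2+\|v\|^2)+m_1+m_2\ev{R+R'}-\tfrac12(W_B+W_C)+o(W).
\]
Here $\|u\|^2+\|v\|^2=2-\|\xi_1\|^2-\|\xi_2\|^2$. Because $v=(I-S)(\xi_2+\zeta)$ and $R(I-S)\le\frac18$,
\[
\ev R\le\|\xi_1\|^2-\ev{I-R}_{\xi_1}+2\ev R_{\xi_2}+\tfrac14\|\zeta\|^2 .
\]
Eqs.~(\ref{tiny}) and (\ref{norms}) now give
\[
\mathcal D\le\ell-\big(\tfrac12m_2-m_0\big)\|\zeta\|^2-m_2\big(\ev{I-R}_{\xi_1}+\ev{I-R'}_{\xi_2}\big)-\tfrac12(W_B+W_C)+o(W).
\]
For large $d$ we have $\frac12m_2-m_0\ge1$. Hence $\mathcal D\le\ell-\frac12W+o(W)\le\ell$, which is Eq.~(\ref{goal}).\done

\head{Proof of Theorem 2.}
It is enough to treat two bases and average over pairs. Put
\[
\rho=\rho_{AC},\quad\sigma=E\rho,\quad\rho_i=E_i\rho,\quad h_i=H(\Pi_i|B),\quad D=\ell+H(A|B).
\]
By Eq.~(\ref{dual}), $D_1:=D(\rho_1\|\sigma)=D-h_1$. Let $T(t)=\{\rho_1>e^t\sigma\}$, $V(t)=T(t)-1_{t<0}I$ and $\theta=1-\kappa$. Eqs.~(\ref{fr1}) and (\ref{cake}) give
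\[
\int e^t\Tr\sigma V\,dt=0,\qquad\int\Tr\rho V\,dt=D_1 .
\]
Insert the tests $T(t/\theta)$ into Eq.~(\ref{fr1}) for $h_2=D(\rho\|\rho_2)$. This gives
\begin{equation}\label{start}
h_2\ge\theta D_1-\theta\int e^{\theta t}\Tr\rho_2V(t)\,dt .
\end{equation}
Set $t_0=\kappa^{-1}\log M$, $Y=\theta\int_{-\infty}^{t_0}e^{\theta t}V\,dt$ and $X=(E_2-E)Y$. For $t\ge t_0$, Eq.~(\ref{elem}) gives $e^{\theta t}\Tr\rho_2V\le e^t\Tr\sigma V$. For all $t$ we have $e^{\theta t}\Tr\sigma V\le e^t\Tr\sigma V$, since $V(t)$ has the sign of $t$. So Eq.~(\ref{start}) implies
\[
h_2\ge\theta D_1-\Tr\rho X .
\]

We need two bounds on $X$. First, for $0\le T_x\le I$ and a number $k\ge0$,
\[
ke^{\theta t}T_x\le M_\kappa e^tT_x+(ke^{\theta t}-M_\kappa e^t)_+,\qquad\theta\int(ke^{\theta t}-M_\kappa e^t)_+dt=\kappa k^{1/\kappa}M_\kappa^{1-1/\kappa}.
\]
Apply this to the blocks of $T(t)$ with $k=d|\ev{x|y}|^2$ and $y\in\Pi_2$, average over $x\in\Pi_1$, and use Eq.~(\ref{cake}). The result is $E_2(Y+I)\le M_\kappa$. Since $Y+I\ge0$, it follows that $X\le M_\kappa$.

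Second, by Lemma 1 with $K=\sqrt e$, the part of $Y$ with $-1\le t\le t_0$ has squared $\sigma$-norm at most $2\sqrt e\,e^{t_0}D_1$. For $t\le-1$, use the test $T(t)$ in Eq.~(\ref{fr1}) on the interval $[-1,0]$. This gives $D_1\ge(1-2/e)\Tr\sigma(I-T(t))$, so the remaining part of $Y$ has squared $\sigma$-norm at most $4D_1$. As $Y=E_1Y$, we obtain
\[
\|X\|_\sigma^2\le\gamma^2\|Y\|_\sigma^2\le16\gamma^2M^{1/\kappa}D .
\]

By Stahl's theorem \cite{Stahl}, for Hermitian $G$ and $X$ there is a positive measure $\nu$ on the convex hull of the spectrum of $X$ with $\Tr e^{G+\lambda X}=\int e^{\lambda x}d\nu(x)$. For $G=\log\sigma$, this measure has mass $1$, mean $\Tr\sigma X=0$ and second moment $\|X\|_\sigma^2$. The Gibbs variational principle gives
\[
\lambda\Tr\rho X\le D+\log\Tr e^{\log\sigma+\lambda X}\le D+\tfrac12\lambda^2e^{\lambda M_\kappa}\|X\|_\sigma^2 .
\]
Therefore $h_1+h_2\ge\theta D-\Tr\rho X\ge(1-\epsilon)D$.\done

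\head{Proof of Theorem 3.}
We show that, with probability at least $1-1/d$ and for $\kappa=\ell^{-1/2}$,
\begin{equation}\label{rand}
M\lesssim\ell,\qquad M_\kappa\lesssim\sqrt\ell,\qquad\gamma\lesssim\sqrt{\ell/d},\qquad\tau\lesssim\ell^{5/2}/\sqrt N .
\end{equation}
Then $M^{1/\kappa}=d^{o(1)}$, and Theorem 2 with $\lambda=\ell/(2M_\kappa)$ gives Eq.~(\ref{haar}). The block Gram matrix of the projections $E_i-E$ shows that $\mu\le1/N+\gamma$. So Eq.~(\ref{hyp}) holds when $N\ge\ell^{606}$ and $d$ is large, and Theorem 1 applies.

Each of the at most $d^4$ squared overlaps exceeds $s$ with probability at most $e^{-(d-1)s}$. This bounds $M$, and also gives $(\mathbb EM^r)^{1/r}\lesssim\ell$ for $1\le r\lesssim\ell$. For a uniform unit vector $\psi$ and $r=2/\kappa$, the norm $\|\psi\|_r$ is 1-Lipschitz and has mean $\lesssim\sqrt{r/d}\,d^{1/r}$. By L\'evy's inequality its deviation is $\lesssim\sqrt{\ell/d}$, except with probability $d^{-10}$. Since $M_\kappa$ is a maximum of at most $d^3$ quantities $d^{1-\kappa}\|\psi\|_r^2$, this bounds $M_\kappa$.

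For $\gamma$ and $\tau$ we use Theorem 1.1 of Huang and Tropp \cite{HT}. Consider a compact submanifold of Euclidean space with Ricci curvature at least $\varrho>0$ and its uniform measure. For a smooth Hermitian matrix function $F$ and even $r\ge2$, it states that
\begin{equation}\label{ht}
\big[\mathbb E\Tr(F-\mathbb EF)^r\big]^{1/r}\le\sqrt{\frac{r-1}\varrho}\,\Big[\mathbb E\Tr\Big(\sum_a(\partial_aF)^2\Big)^{r/2}\Big]^{1/r},
\end{equation}
where $a$ runs over an orthonormal tangent frame. Products of copies of $SU(d)$ have $\varrho=d/2$ \cite{AGZ}. We apply Eq.~(\ref{ht}) to Hermitian dilations, with $r=2\lceil\ell\rceil$. By Markov's inequality, each resulting bound holds up to an absolute factor, except with probability $d^{-10}$.

Let $U$ be the transition matrix between two bases $\Pi_i,\Pi_j$, and let $F(U)=(|U_{xy}|^2)$. Then $\|E_iE_j-E\|=\|F-\mathbb EF\|$. For a real vector $b$ and $G=U\,\mathrm{diag}(b)\,U^*$,
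\[
\sum_a\|(\partial_aF)b\|^2\le\sum_x\big\|G\pr x-\pr xG\big\|_2^2\le2\|b\|^2 .
\]
The same holds for the transpose of $F$. This bounds $\gamma$.

Finally, condition on $\Pi_j$ and $\Pi_k$, and let $F=\sum_{i\ne j,k}\sum_{x\in\Pi_i}\Gamma_x\otimes\overline{\Gamma_x}$. Use the standard generators of $SU(d)$ for each of the other bases. The diagonal generators leave $F$ unchanged, and each remaining generator mixes two vectors of one basis. The matrix $\Gamma_x$ is the unitary $(\ev{y|z})$ multiplied on each side by a diagonal matrix of norm at most $\sqrt{M/d}$. Hence each of the at most $Nd^2$ derivatives of $F$ has norm $\lesssim(M/d)^2$. Eq.~(\ref{ht}) gives
\[
\|F-\mathbb EF\|\lesssim\sqrt{\ell/d}\,\sqrt{Nd^2}\,(\ell/d)^2=\sqrt N\,\ell^{5/2}d^{-3/2}.
\]
A union bound over $j$ and $k$ completes the proof of Eq.~(\ref{rand}).\done

\end{document}
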